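\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ga}{\mathfrak a}
\newcommand{\bfe}{\mathbf e}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\clA}{\mathcal A}
\newcommand{\clD}{\mathcal D}
\newcommand{\clQ}{\mathcal Q}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{KZB Equations for Non-Trivial Bundles.\\ Flatness from Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levin, Olshanetsky, Smirnov and Zotov attached a Knizhnik--Zamolodchikov--Bernard (KZB) connection to every characteristic class of bundles over an elliptic curve and proved that it is flat. We give a short self-contained proof of this theorem, including the direction of the modular parameter. The curvature is quasi-periodic and has no poles in the marked points, so by Liouville's theorem it is concentrated in degree zero of a natural gradation. That component is computed in a few lines. The classical dynamical Yang--Baxter equation is obtained as a corollary.
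\end{abstract}

\section{Introduction}

On an elliptic curve $\mathbb C/(\mZ+\tau\mZ)$ with marked points $z_1,\dots,z_n$, the conformal blocks of the WZW theory obey the Knizhnik--Zamolodchikov--Bernard (KZB) equations \cite{Be,KZ}
\[
\nabla_1F=\dots=\nabla_nF=0,\qquad \nabla_\tau F=0 .
\]
The operators depend on the topological type of the underlying bundle, which is an element of the center of a simply connected simple group. Levin, Olshanetsky, Smirnov and Zotov \cite{LOSZ} wrote them down for every type. Their main result \cite[Propositions~1 and~2]{LOSZ} says that these operators commute on functions of weight zero.

One approach to statements of this kind goes through representations of affine Lie algebras. It uses conformal blocks, as in Felder--Wieczerkowski \cite{FW} for the trivial class and Kuroki--Takebe \cite{KT} for Belavin's $r$-matrix, or twisted traces of intertwiners, as in Etingof--Schiffmann \cite{ES}. Another approach is to expand the curvature and cancel its terms by theta-function identities. It is taken for the universal connections in \cite{CEE,CG,Ha}, and also in \cite{LOSZ}. In \cite{LOSZ} the relation $[\nabla_a,\nabla_b]=0$ is deduced from the classical dynamical Yang--Baxter equation, proved separately in \cite{LOSZ0} (see also \cite{FP}). The relation $[\nabla_a,\nabla_\tau]=0$ takes several pages of calculations with structure constants and five forms of the Fay identity.

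\emph{The aim of this paper} is to prove the theorem without affine Lie algebras and without expanding the curvature. The argument has three steps.
\begin{enumerate}\itemsep=0pt
\item The curvature has no pole when two points collide, because the Casimir tensor is invariant.
\item The curvature is quasi-periodic in each point. By Liouville's theorem only its component with trivial multipliers can be non-zero.
\item This component involves at most two points at a time. For $[\nabla_a,\nabla_b]$ it is visibly zero. For $[\nabla_a,\nabla_\tau]$ it vanishes by the Weierstrass factorization of $\wp(z)-\wp(x)$.
\end{enumerate}
We compute no term involving three marked points. We use neither structure constants, nor the three-term Fay identity, nor the Yang--Baxter equation. All characteristic classes are treated at once, and the modules at the marked points are arbitrary.

Several ingredients are known. Checking the Yang--Baxter equation by poles and quasi-periodicity goes back to Belavin and Drinfeld \cite{Bel,BD}. Related global arguments for flat connections in higher genus are due to Hitchin \cite{Hi}, Ivanov \cite{I}, Felder \cite{Fe} and Enriquez \cite{En}. Lemma~\ref{poles} rests on the usual fusion property of KZ operators. The transformation law of Lemma~\ref{shifts} and the algebra $\clD$ used below have standard counterparts in \cite{CEE}. What we add is the application of Liouville's theorem to the whole $n$-point curvature, the second order operator $\nabla_\tau$ included, with a separate gradation in each tensor factor. Of the commutator calculation in \cite[Appendix~C]{LOSZ}, only the cancellation of the terms containing $\wp'$ then remains.

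In Section~\ref{sec2} we define the connection and state the results. In Section~\ref{sec3} we carry out the first two steps. Appendix~\ref{appA} compares our notation with that of \cite{LOSZ}, Appendix~\ref{appB} lists the classical formulas we need, and Appendix~\ref{appC} contains the third step.

\section{KZB equations related to non-trivial bundles}\label{sec2}

\subsection{Gradation of the Lie algebra}

Let $\g$ be a simple complex Lie algebra with a Cartan subalgebra $\h$, and put $\bfe(x)=\exp(2\pi ix)$. Fix a non-zero invariant form $(\,,\,)$ on $\g$. Its scale is arbitrary, which accounts for the level.

The bundles of characteristic class $\zeta$ are given in \cite{LOSZ} by the transition operators $\clQ$ and $\Lambda_0\bfe(u)$. Here $\clQ=\bfe(\kappa)$ with $\kappa=\rho^\vee/h$, where $\rho^\vee$ is the half-sum of positive coroots and $h$ is the Coxeter number. The element $\clQ\Lambda_0\clQ^{-1}\Lambda_0^{-1}=\zeta$ is central, and $\lambda=\operatorname{Ad}_{\Lambda_0}$ has finite order~$l$. Thus $\sigma=\operatorname{Ad}_\clQ$ and $\lambda$ are commuting automorphisms of finite order. Since $0<|\lan\kappa,\beta\ran|<1$ for all roots $\beta$, the fixed subalgebra of $\sigma$ is $\h$. The dynamical parameter $u$ runs over the common fixed subalgebra $\ga=\h^\lambda$, which may be zero.

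We diagonalize $\operatorname{ad}\ga$, $\sigma$ and $\lambda$ simultaneously. For $\chi=(\alpha,p,q)$ in the group $\Gamma=\ga^*\times(\mathbb Q/\mZ)^2$ let
\[
\g_\chi=\big\{X\in\g:\ [\xi,X]=\alpha(\xi)X\ \text{for}\ \xi\in\ga,\quad \sigma X=\bfe(p)X,\quad \lambda X=\bfe(-q)X\big\}.
\]
This is a gradation of $\g$ with $\g_0=\ga$, and the form pairs $\g_\chi$ with $\g_{-\chi}$. So the Casimir tensor splits as
\[
\Omega=\sum_\chi\Omega_\chi,\qquad \Omega_\chi=\sum_s e_s\otimes\bar e_s,
\]
where $\{e_s\}$ and $\{\bar e_s\}$ are dual bases of $\g_\chi$ and $\g_{-\chi}$. Let $h_\alpha\in\ga$ be defined by $(h_\alpha,\xi)=\alpha(\xi)$. The bracket $[e_s,\bar e_t]$ lies in $\g_0=\ga$, so the invariance of the form gives
\begin{equation}\label{ee}
[e_s,\bar e_t]=\delta_{st}h_\alpha .
\end{equation}

\subsection{Classical $r$-matrix}

Let $\phi(x,z)$ be the Kronecker function \eqref{phi}. Put $x_\chi=\alpha(u)+p\tau+q$. If $\chi\ne0$, then $x_\chi\notin\mZ+\tau\mZ$ for generic $u$. Define $\varphi_\chi$ and $f_\chi$ by the expansion
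\begin{equation}\label{gen}
\Phi_\chi(t,z):=\bfe(pz)\,\phi(x_\chi+t,z)=\frac{\delta_{\chi,0}}{t}+\varphi_\chi(z)+tf_\chi(z)+O(t^2).
\end{equation}
By \eqref{B1} it does not depend on the representatives of $p$ and $q$. The functions $\varphi_0$ and $f_0$ do not depend on $u$. Set
\[
r(z)=\sum_\chi\varphi_\chi(z)\,\Omega_\chi,\qquad f(z)=\sum_\chi f_\chi(z)\,\Omega_\chi .
\]
According to Appendix~\ref{appB}, the functions $r(z)-\Omega/z$ and $f(z)$ are regular at $z=0$, and
\begin{equation}\label{rf}
r^{21}(-z)=-r(z),\qquad f^{21}(-z)=f(z),\qquad 2\pi i\,\p_\tau r=\p_zf .
\end{equation}

\subsection{KZB connection}

For $X\in U(\g)$ let $X^a$ denote its copy in the $a$-th factor of $U=U(\g)^{\otimes n}$. Put $z_{bc}=z_b-z_c$ and
\[
\Omega^{bc}_\chi=\sum_se_s^b\,\bar e_s^{\,c},\qquad
r^{bc}=\sum_\chi\varphi_\chi(z_{bc})\Omega_\chi^{bc},\qquad
f^{bc}=\sum_\chi f_\chi(z_{bc})\Omega_\chi^{bc}.
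\]
In the first and third formulas $b=c$ is allowed. By \eqref{rf}, $r^{bc}=-r^{cb}$ and $f^{bc}=f^{cb}$. Choose an orthonormal basis $\{\xi_\nu\}$ of $\ga$, and write $u=\sum u_\nu\xi_\nu$ and $\p_\nu=\p/\p u_\nu$. The KZB connection is
\begin{alignat*}{3}
&\nabla_a=\p_{z_a}+H_a,\qquad && H_a=\hat\p^a+\sum_{c\ne a}r^{ac},\qquad && \hat\p^a=\sum_\nu\xi_\nu^a\p_\nu,\\
&\nabla_\tau=2\pi i\,\p_\tau+H_\tau,\qquad && H_\tau=\Delta+\frac12\sum_{b,c}f^{bc},\qquad && \Delta=\frac12\sum_\nu\p_\nu^2 .
\end{alignat*}
These are the operators of \cite[Section~4.6]{LOSZ}, written without a basis (see Appendix~\ref{appA}).

Let $V_1,\dots,V_n$ be any $\g$-modules. Let $F(z_1,\dots,z_n,u,\tau)$ be a local holomorphic function with values in $V_1\otimes\dots\otimes V_n$ which has weight zero:
\begin{equation}\label{zero}
\xi^\tot F=0\quad\text{for all}\ \xi\in\ga,\qquad \xi^\tot:=\sum_{c=1}^n\xi^c .
\end{equation}
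We do not assume that $F$ solves the KZB equations.

\begin{proposition}\label{P1}
If $F$ satisfies \eqref{zero}, then $[\nabla_a,\nabla_b]F=0$ for all $a$ and $b$.
\end{proposition}

\begin{proposition}\label{P2}
If $F$ satisfies \eqref{zero}, then $[\nabla_a,\nabla_\tau]F=0$ for all $a$.
\end{proposition}

\begin{corollary}
The $r$-matrix satisfies the classical dynamical Yang--Baxter equation
\begin{equation}\label{YB}
[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]+[\hat\p^1,r^{23}]+[\hat\p^2,r^{31}]+[\hat\p^3,r^{12}]=0 .
\end{equation}
\end{corollary}

The proofs are completed in Appendix~\ref{appC}. They apply to any automorphism $\lambda$ of finite order commuting with $\sigma$, inner or outer.

\section{Curvature as a function of the marked points}\label{sec3}

\subsection{The algebra of operators}

It follows from \eqref{rf} that $\p_{z_a}H_b=\p_{z_b}H_a$ and $\p_{z_a}H_\tau=\sum_{c\ne a}\p_{z_a}f^{ac}=2\pi i\,\p_\tau H_a$. Therefore
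\begin{equation}\label{curv}
[\nabla_j,\nabla_k]=[H_j,H_k],\qquad j,k\in\{1,\dots,n,\tau\}.
\end{equation}

The coefficients of the $H_j$ lie in the centralizer $U^\ga$ of $\ga^\tot=\{\xi^\tot\}$ in $U$. On vectors of weight zero this centralizer acts through the algebra $\clA=U^\ga/U^\ga\ga^\tot$. In $\clA$ we have
\begin{equation}\label{sum}
\sum_{c=1}^n\Omega_0^{bc}=\sum_\nu\xi_\nu^b\,\xi_\nu^\tot=0 .
\end{equation}
Let $\clD$ be the tensor product of $\clA$ with the algebra of scalar differential operators in $u$ whose coefficients are meromorphic in $(z_1,\dots,z_n,u,\tau)$. By \eqref{curv}, it suffices to prove that the $H_j$ commute in $\clD$.

The algebra $U$ is graded by $\Gamma^n$, with one degree for each tensor factor. The elements $\xi^\tot$ have degree zero, so $\clA$ inherits this gradation. We extend it to $\clD$ by giving degree zero to scalar operators. Let $\lan K\ran$ denote the component of $K\in\clD$ of degree $(0,\dots,0)$.

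\subsection{Absence of poles}

\begin{lemma}\label{poles}
For $b\ne c$, all the commutators $[H_j,H_k]$ are regular at a generic point of the diagonal $z_b=z_c$.
\end{lemma}

\begin{proof}
In the list $H_1,\dots,H_n,H_\tau$ replace $H_c$ by $H_b+H_c$. This does not change its linear span. The only member of the new list which is singular on the diagonal is
\[
H_b=\Omega^{bc}/z_{bc}+\text{regular terms}.
\]
Any other member $H$ involves the factors $b$ and $c$ only through the combinations
\[
\hat\p^b+\hat\p^c,\qquad r^{db}+r^{dc},\qquad f^{db}+f^{dc},\qquad f^{bb}+f^{bc}+f^{cb}+f^{cc},\qquad d\ne b,c .
\]
At $z_b=z_c$ these combinations involve the two factors only through the sums $X^b+X^c$, $X\in\g$, which commute with $\Omega^{bc}$. So the residue $\big[\Omega^{bc},H|_{z_b=z_c}\big]$ of $[H_b,H]$ is zero.
\end{proof}

\subsection{Quasi-periodicity}

We define automorphisms $S_b$ and $T_b$ of $\clD$ which carry the $b$-th point around the two cycles. For a scalar function $g$, and for $X\in\clA$ with $b$-th degree $(\alpha,p,q)$, put
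\begin{alignat*}{3}
&S_bg=g(z_b+1),\qquad && S_bX=\bfe(-p)X,\qquad && S_b\p_\nu=\p_\nu,\\
&T_bg=g(z_b+\tau),\qquad && T_bX=\bfe(\alpha(u)+q)X,\qquad && T_b\p_\nu=\p_\nu-2\pi i\,\xi_\nu^b .
\end{alignat*}
The map $T_b$ respects the relations of $\clD$ because $\p_\nu-2\pi i\,\xi^b_\nu$ commutes with $\bfe(\alpha(u))X$. Both automorphisms preserve the gradation.

\begin{lemma}\label{shifts}
For all $a$ and $b$,
\[
S_bH_a=T_bH_a=H_a,\qquad S_bH_\tau=H_\tau,\qquad T_bH_\tau=H_\tau-2\pi i\,H_b .
\]
\end{lemma}

\begin{proof}
By \eqref{B5}, $S_b$ fixes every term. Put $\epsilon=2\pi i$. The definition of $T_b$ and \eqref{B6} give, for all $a$ and for $c\ne b$,
\begin{alignat*}{2}
&T_b\hat\p^a=\hat\p^a-\epsilon\,\Omega_0^{ba},\qquad && T_b\Delta=\Delta-\epsilon\,\hat\p^b+\tfrac12\epsilon^2\Omega_0^{bb},\\
&T_br^{bc}=r^{bc}-\epsilon\,\Omega_0^{bc},\qquad && T_bf^{bc}=f^{bc}-\epsilon\,r^{bc}+\tfrac12\epsilon^2\Omega_0^{bc}.
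\end{alignat*}
The terms $f^{bb}$ and $r^{cd}$, $f^{cd}$ with $c,d\ne b$ are fixed. For $a\ne b$ the two corrections to $\hat\p^a-r^{ba}$ cancel, so $T_bH_a=H_a$. Finally,
\[
T_bH_b=H_b-\epsilon\sum_{c=1}^n\Omega_0^{bc},\qquad
T_bH_\tau=H_\tau-\epsilon H_b+\tfrac12\epsilon^2\sum_{c=1}^n\Omega_0^{bc},
\]
and the sums vanish by \eqref{sum}.
\end{proof}

\subsection{Reduction to degree zero}

\begin{lemma}\label{liouville}
If $K=[H_j,H_k]$ is fixed by all $S_b$ and $T_b$, then $K=\lan K\ran$.
\end{lemma}

\begin{proof}
Suppose that $K$ has a non-zero homogeneous component whose $b$-th degree is $\chi=(\alpha,p,q)\ne0$. This component is also fixed by $S_b$ and $T_b$. Expand its part of highest order in the monomials in $\p_\nu$ and in a homogeneous basis of $\clA$, and let $g$ be a non-zero coefficient. Since $T_b\p_\nu-\p_\nu$ has order zero,
\[
g(z_b+1)=\bfe(p)\,g(z_b),\qquad g(z_b+\tau)=\bfe(-\alpha(u)-q)\,g(z_b).
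\]
Give generic values to all variables except $z_b$. Then $g$ can have poles only at the lattice translates of the points $z_c$, $c\ne b$. By Lemma~\ref{poles} and the last formulas, $g$ is entire.

The elliptic function $g'/g$ has a positive residue at each of its poles, and the sum of its residues is zero. Hence it has no poles, and it is constant by Liouville's theorem. So $g$ is proportional to $\bfe(sz_b)$, where $s-p\in\mZ$ and $s\tau+\alpha(u)+q\in\mZ$. This gives $x_\chi\in\mZ+\tau\mZ$, which is false for generic $u$.
\end{proof}

\appendix

\section{Comparison with the GS basis}\label{appA}

This appendix only translates notation. The space $\ga$ is called $\tilde\h_0$ in \cite{LOSZ}. Let $E_\beta$, $\beta\in R$, be root vectors with $(E_\beta,E_{-\beta})=2/|\beta|^2$. Let $P_k=\frac1l\sum_{m=0}^{l-1}\bfe(mk/l)\lambda^m$ be the projector onto the eigenspace of $\lambda$ with the eigenvalue $\bfe(-k/l)$. The generalized sine (GS) generators of \cite{LOSZ} are $\mathfrak t^k_\beta=\sqrt l\,P_kE_\beta$, together with dual bases $\mathfrak H^k$, $\h^{-k}$ of $P_k\h$ and $P_{-k}\h$. We have
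\[
\mathfrak t^k_\beta\in\g_\chi\quad\text{for}\quad\chi=\big(\beta|_\ga,\lan\kappa,\beta\ran,k/l\big),\qquad x_\chi=\lan u+\kappa\tau,\beta\ran+k/l .
\]
For this $\chi$ the functions $\varphi_\chi$, $f_\chi$ are the functions $\varphi^k_\beta$, $f^k_\beta$ of \cite{LOSZ}. In the same way $P_k\h=\g_{(0,0,k/l)}$ gives $\varphi_0^k$, $f_0^k$. In particular, \eqref{B1} and \eqref{B2} give $\varphi_0=E_1$ and $f_0=\frac12(E_1^2-\wp)$, which is the convention of \cite{LOSZ}. Let $\Omega_\h$ be the Cartan part of $\Omega$. Since $\Omega=\sum_k(P_k\otimes P_{-k})\Omega$,
\[
l\,r(z)=\frac12\sum_{k=0}^{l-1}\sum_{\beta\in R}|\beta|^2\varphi_\beta^k(z)\,\mathfrak t^k_\beta\otimes\mathfrak t^{-k}_{-\beta}
+l\sum_{k=0}^{l-1}\varphi_0^k(z)\,(P_k\otimes P_{-k})\Omega_\h ,
\]
and similarly for $f$. This is the $r$-matrix of \cite[Section~4.5]{LOSZ}, where the sums run over roots rather than over their $\lambda$-orbits. A common factor $l$ in $r$, $f$, $\hat\p^a$ and $\Delta$ amounts to dividing the invariant form by $l$.

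The constants printed in \cite{LOSZ} are not uniform. For instance, the factor $\frac12$ above appears in Section~4.5 there, but not in Section~4.6. We use the normalization prescribed by the residue axiom of Section~4.5: the residue of $r$ is the Casimir tensor of an invariant form. The operators $\hat\p^a$ and $\Delta$ are taken with respect to the same form.

\section{Elliptic functions}\label{appB}

Let $\vartheta$ be the odd Jacobi theta-function with zeros at $\mZ+\tau\mZ$, and let $E_1=\vartheta'/\vartheta$, so that $E_1''=-\wp'$. The Kronecker function is
\begin{equation}\label{phi}
\phi(x,z)=\frac{\vartheta'(0)\vartheta(x+z)}{\vartheta(x)\vartheta(z)}
=\pi\cot\pi x+\pi\cot\pi z+4\pi\sum_{k,m\ge1}\bfe(km\tau)\sin2\pi(kx+mz),
\end{equation}
where the series converges for $|\operatorname{Im}x|,|\operatorname{Im}z|<\operatorname{Im}\tau$.

\emph{Classical formulas} (see \cite[Chapters~20 and~21]{WW}):
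\begin{gather}
\phi(x,z)=\phi(z,x)=-\phi(-x,-z),\quad \phi(x,z+1)=\phi(x,z),\quad \phi(x,z+\tau)=\bfe(-x)\phi(x,z),\label{B1}\\
\phi(x,z)=\frac1z+E_1(x)+\frac z2\big(E_1^2(x)-\wp(x)\big)+O(z^2),\label{B2}\\
\phi(x,z)\phi(-x,z)=\wp(z)-\wp(x).\label{B3}
\end{gather}
The series shows that $\phi-1/x-1/z$ is holomorphic near the origin. It also gives, term by term, the heat equation $2\pi i\,\p_\tau\phi=\p_x\p_z\phi$. We now read off the properties of the coefficients in \eqref{gen}.

\emph{Behavior at $z=0$.} The functions $\varphi_\chi-1/z$ and $f_\chi$ are regular at $z=0$, and by \eqref{B2}
\begin{equation}\label{B4}
f_\chi(0)=E_1'(x_\chi),\qquad \p_\nu f_\chi(0)=-\alpha(\xi_\nu)\,\wp'(x_\chi),\qquad\chi\ne0 .
\end{equation}

\emph{Parity and the heat equation.} We have $\Phi_{-\chi}(-t,-z)=-\Phi_\chi(t,z)$ and
\[
2\pi i\,\p_\tau\Phi_\chi=\bfe(pz)(2\pi ip+\p_z)\p_t\phi(x_\chi+t,z)=\p_z\p_t\Phi_\chi .
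\]
Expanding in $t$ gives \eqref{rf}.

\emph{Quasi-periodicity.} By \eqref{B1},
\begin{equation}\label{B5}
\bfe(-p)\,\Phi_\chi(t,z+1)=\Phi_\chi(t,z),\qquad \bfe(\alpha(u)+q)\,\Phi_\chi(t,z+\tau)=\bfe(-t)\,\Phi_\chi(t,z).
\end{equation}
The coefficients of $t^0$ and $t^1$ in the second formula are
\begin{equation}\label{B6}
\begin{aligned}
\bfe(\alpha(u)+q)\,\varphi_\chi(z+\tau)&=\varphi_\chi(z)-2\pi i\,\delta_{\chi,0},\\
\bfe(\alpha(u)+q)\,f_\chi(z+\tau)&=f_\chi(z)-2\pi i\,\varphi_\chi(z)+\tfrac12(2\pi i)^2\delta_{\chi,0}.
\end{aligned}
\end{equation}

\emph{The product formula.} By \eqref{B3}, $\Phi_\chi(t,z)\Phi_{-\chi}(-t,z)=\wp(z)-\wp(x_\chi+t)$. The coefficient of $t$ gives
\begin{equation}\label{B7}
\varphi_\chi(z)f_{-\chi}(z)-\varphi_{-\chi}(z)f_\chi(z)=\wp'(x_\chi),\qquad\chi\ne0 .
\end{equation}

\section{Proofs of Propositions \ref{P1} and \ref{P2}}\label{appC}

The components of degree zero of our operators are
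\[
\lan H_a\ran=\hat\p^a+\sum_{c\ne a}\varphi_0(z_{ac})\Omega_0^{ac},\qquad
\lan H_\tau\ran=\Delta+\sum_{b<c}f_0(z_{bc})\Omega_0^{bc}+\frac12\sum_cf^{cc}.
\]
Apart from the $f^{cc}$, all terms here are polynomials in the commuting elements $\p_\nu$, $\xi_\nu^b$ with coefficients independent of $u$. The $f^{cc}$ have degree zero, so they commute with all $\xi_\nu^b$.

Every remaining term of $H_a$ or $H_\tau$ is a multiple of some $\Omega^{bc}_\chi$ with $b\ne c$ and $\chi\ne0$. It has non-zero degree in exactly two factors. So it contributes to the degree zero part of a commutator only together with a term attached to the same pair of points.

\begin{proof}[Proof of Proposition \ref{P1}]
Let $a\ne b$. By Lemma~\ref{shifts}, $[H_a,H_b]$ is fixed by all $S_c$ and $T_c$. By Lemma~\ref{liouville}, in $\clD$ we have
\[
[H_a,H_b]=\big\lan[H_a,H_b]\big\ran=\big[\lan H_a\ran,\lan H_b\ran\big]+\big\lan[r^{ab},r^{ba}]\big\ran=0,
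\]
since $r^{ba}=-r^{ab}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $K=[H_a,H_\tau]$. By Lemma~\ref{shifts} and the previous proof, $S_bK=K$ and $T_bK=K-2\pi i[H_a,H_b]=K$. By Lemma~\ref{liouville},
\begin{equation}\label{K}
K=\lan K\ran=\frac12\sum_c[\hat\p^a,f^{cc}]+\sum_{c\ne a}\sum_{\chi\ne0}\varphi_\chi(z_{ac})f_{-\chi}(z_{ac})\big[\Omega_\chi^{ac},\Omega_{-\chi}^{ac}\big].
\end{equation}
Put $C_\chi=\frac12\sum_s(e_s\bar e_s+\bar e_se_s)\in U(\g)$. Since $f_\chi(0)=f_{-\chi}(0)$, we have $f^{cc}=\sum_\chi f_\chi(0)C_\chi^c$, and \eqref{B4} gives
\[
[\hat\p^a,f^{cc}]=-\sum_{\chi\ne0}\wp'(x_\chi)\,h_\alpha^aC_\chi^c .
\]
The identity $2[X\otimes Y,X'\otimes Y']=[X,X']\otimes(YY'+Y'Y)+(XX'+X'X)\otimes[Y,Y']$ and \eqref{ee} give
\[
\big[\Omega_\chi^{ac},\Omega_{-\chi}^{ac}\big]=h_\alpha^aC_\chi^c-C_\chi^ah_\alpha^c .
\]
This commutator is odd in $\chi$. So by \eqref{B7} its coefficient in \eqref{K} may be replaced by $\frac12\wp'(x_\chi)$. The terms $h_\alpha^aC_\chi^c$ with $c\ne a$ cancel, and what is left is zero in $\clD$:
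\[
K=-\frac12\sum_{\chi\ne0}\wp'(x_\chi)\,C_\chi^a\,h_\alpha^\tot=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Corollary]
Take $n=3$, and let $Y\in\g^{\otimes3}$ be the left-hand side of \eqref{YB}. Then $[H_1,H_2]=Y-\sum_c[\hat\p^c,r^{12}]$. Both $[H_1,H_2]$ and $\sum_c\hat\p^c$ vanish in $\clD$. Hence $Y$ lies in $U\ga^\tot$, and so do its homogeneous components. The component in $\ga^{\otimes3}$ is zero, since $\ga$ is abelian and $\varphi_0$ does not depend on $u$. Any other component has non-zero degree in some factor $b$. It is therefore a combination of ordered monomials in a basis of the subspace $\{(X_1,X_2,X_3):X_b\perp\ga\}$, which is a complement to $\ga^\tot$ in $\g^{\oplus3}$. By the Poincar\'e--Birkhoff--Witt theorem such monomials are linearly independent modulo $U\ga^\tot$. So $Y=0$.
\end{proof}

\end{document}
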